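\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{A.\arabic{proposition}}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Gc{\mathcal{G}}
\def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}}
\def\Yc{\mathcal{Y}}
\def\Zc{\mathcal{Z}}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}
\def\xb{\mathbf{x}}
\def\pb{\mathbf{p}}

\title{A short proof of the weak approximation theorem\\ for second-order BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Possama\"i and Tan [\textit{Ann. Appl. Probab.} \textbf{25} (2015) 2535--2562] on the approximation of second-order backward SDEs (2BSDEs) by equations driven by controlled discrete time martingales. Each of its two inequalities follows by inserting an explicit process into the discrete equation. For the lower bound, we run the BSDE forward along a random walk. For the upper bound, we take the value function of a Gaussian scheme, minimize it over small perturbations of the past, and mollify it in the present state. The generator need not be convex, and the upper bound comes with a rate.
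\end{abstract}

\section{Introduction}

By Donsker's theorem, a rescaled random walk $S^n$ with centered i.i.d.\ steps of unit variance satisfies
\[
\E\bigl[\xi(S^n)\bigr]\longrightarrow\E\bigl[\xi(B)\bigr],
\]
where $B$ is a Brownian motion and $\xi$ is a bounded continuous functional of the interpolated path. If $\xi$ is a smooth function of the terminal value, Lindeberg's method proves this in a few lines: the steps are exchanged one at a time for Gaussian ones, and Taylor's formula bounds the cost of each exchange.

There are several nonlinear versions of this theorem. For the backward SDEs (BSDEs) of Pardoux and Peng \cite{PP}, Briand, Delyon and M\'emin \cite{BDM} proved that solutions are stable under approximation of the driving martingale, using weak convergence of filtrations. Dolinsky, Nutz and Soner \cite{DNS} treated Peng's $G$-expectation, in which the volatility is controlled. The second-order BSDEs (2BSDEs) of Soner, Touzi and Zhang \cite{STZ} have both a generator and a controlled volatility, and their weak approximation is the main result of Possama\"i and Tan \cite[Theorem 2.8]{PT}.

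In \cite{PT}, the lower bound on the discrete values is deduced from the theorem of \cite{BDM}. For the upper bound, the authors prove tightness of the optimal discrete solutions, identify the limit through a martingale problem with measure-valued controls, and compare it with a BSDE by convexity of the generator and the Doob--Meyer decomposition. As the limit is only a weak control, they also need the equality of the weak and strong formulations, which is a separate theorem proved by randomization.

Other methods apply to related problems. Dolinsky \cite{Dol} and Tan \cite{Tan} used a coupling due to Sakhanenko \cite{Sak} to get the rate $n^{-1/8}$ in path-dependent problems whose generator does not depend on the solution. Zhang and Zhuo \cite{ZZ} and Ren and Tan \cite{RT} proved convergence of monotone schemes for path-dependent PDEs, given a comparison principle for viscosity solutions. For functions of the terminal value, Krylov \cite{Kry20} gave a short proof of Peng's central limit theorem by mollifying the value function. It is remarked in \cite{RT} that Krylov's technique of shaking the coefficients \cite{Kry00} has no evident extension to path-dependent problems.

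Our contribution is a proof of the full theorem of \cite{PT} that needs neither the theorem of \cite{BDM}, nor limits of controls, nor a weak formulation, a coupling or a PDE. Besides textbook facts of probability, it uses two classical results: wellposedness of Lipschitz BSDEs in a Brownian filtration, and Donsker's theorem for martingales. An adapted process that nearly satisfies the discrete equation starts near its solution, so it suffices to exhibit suitable processes.

Several ingredients are borrowed. The stability estimate (Lemma \ref{lem:res}) is of a standard a posteriori type; see Bender and Steiner \cite{BS} and Han and Long \cite{HL}. Reading a BSDE as a forward equation that must hit a target is also standard \cite{CZ,HL}, and controls are evaluated along a random walk in \cite{DNS}. The Gaussian scheme serves as a bridge to continuous time in \cite{Dol}. The step that we have not found in the literature is Lemma \ref{lem:smooth}, which makes the arguments of Lindeberg and Krylov work on path space. It can be seen as a counterpart, for value functions, of Sakhanenko's coupling, which keeps two walks within a fixed distance of each other by means of a smooth random shift.

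Section \ref{sec:main} describes the problem and states the theorem, and Section \ref{sec:proof} proves it. The two classical results are stated in the Appendix.

We write $x\cdot y$ and $|x|$ for the Euclidean scalar product and norm. For a path $\om$ we set $\|\om\|_t:=\sup_{s\le t}|\om_s|$. For a finite sequence $\xb=(x_0,\ldots,x_k)$ we set $|\xb|_\infty:=\max_i|x_i|$ and $\Delta x_i:=x_{i+1}-x_i$.

\section{The 2BSDE and its discrete time approximation}\label{sec:main}

\subsection{The class of 2BSDEs}

Let $\Om:=\{\om\in C([0,T],\R^d):\om_0=0\}$ carry the norm $\|\cdot\|_T$, the canonical process $B$, its filtration and the Wiener measure $\P_0$. Fix $\eps_0>0$ and a nonempty compact convex set $A$ of symmetric $d\times d$ matrices with $a\ge\eps_0I_d$ for all $a\in A$. Let $\Ac$ be the set of progressively measurable $A$-valued processes. For $\alpha\in\Ac$, let $\P^\alpha$ be the law under $\P_0$ of
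\[
X^\alpha_t:=\int_0^t\alpha_s^{1/2}\,dB_s,
\]
and put $\Pc_S:=\{\P^\alpha:\alpha\in\Ac\}$. The data are a terminal condition $\xi:\Om\to\R$ and a generator $f:[0,T]\times\Om\times\R\times\R^d\times A\to\R$.

\begin{Assumption}\label{ass}
(i) The function $\xi$ is bounded and Lipschitz.

(ii) For some modulus of continuity $\rho$, all $s\le t$ and all $(\om,y,z,a)$,
\[
|f(t,\om_{s\wedge\cdot},y,z,a)-f(s,\om_{s\wedge\cdot},y,z,a)|\le\rho(t-s).
\]

(iii) For some $\mu>0$ and all values of the arguments,
\[
|f(t,\om,y,z,a)-f(t,\om',y',z',a)|\le\mu\bigl(\|\om-\om'\|_t+|y-y'|+|z-z'|\bigr).
\]

(iv) The function $f$ is continuous in $a$.

(v) The function $f(\cdot,\cdot,0,0,\cdot)$ is bounded.
\end{Assumption}

This is Assumption 2.2 of \cite{PT} without convexity in $a$. By (iii), $f(t,\om,\cdot)$ depends only on the restriction of $\om$ to $[0,t]$. By (ii) and (iii), for $s\le t$,
\begin{equation}\label{eq:time}
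|f(t,\om,y,z,a)-f(s,\om,y,z,a)|\le\rho(t-s)+\mu\sup_{s\le r\le t}|\om_r-\om_s|.
\end{equation}
Hence $f$ is jointly continuous. Moreover, $|f|\le C(1+|y|+|z|)$.

For $\P\in\Pc_S$, let $\widehat a$ be the density of $\langle B\rangle$, and consider under $\P$ the BSDE
\begin{equation}\label{eq:BSDEP}
\Yc^\P_t=\xi(B)-\int_t^Tf(s,B,\Yc^\P_s,\Zc^\P_s,\widehat a_s)\,ds-\int_t^T\Zc^\P_s\cdot dB_s-\Nc^\P_T+\Nc^\P_t,
\end{equation}
where $\Nc^\P$ is a martingale orthogonal to $B$. The quantity to be approximated is the initial value of the 2BSDE,
\[
Y_0:=\sup_{\P\in\Pc_S}\Yc^\P_0 .
\]

We shall work on Wiener space. Since $\alpha=d\langle X^\alpha\rangle/dt$ and $B=\int\alpha^{-1/2}dX^\alpha$, the processes $X^\alpha$ and $B$ generate the same completed filtration under $\P_0$. In this filtration, martingales orthogonal to $X^\alpha$ are constant. Composition with $X^\alpha$ therefore turns \eqref{eq:BSDEP}, for $\P=\P^\alpha$, into the Brownian BSDE
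\begin{equation}\label{eq:BSDE}
Y^\alpha_t=\xi(X^\alpha)-\int_t^Tf(s,X^\alpha,Y^\alpha_s,Z^\alpha_s,\alpha_s)\,ds-\int_t^T\alpha_s^{1/2}Z^\alpha_s\cdot dB_s .
\end{equation}
By Proposition \ref{prop:PP}, applied to the pair $(Y^\alpha,\alpha^{1/2}Z^\alpha)$, this equation has a unique solution, and
\begin{equation}\label{eq:apriori}
Y_0=\sup_{\alpha\in\Ac}Y^\alpha_0,\qquad
\sup_{\alpha\in\Ac}\E\int_0^T\bigl(|Y^\alpha_s|^2+|Z^\alpha_s|^2\bigr)\,ds<\infty .
\end{equation}

\subsection{The weak approximation theorem}

For each $n$, take a grid $0=t_0<\cdots<t_n=T$ with steps $h_k:=t_{k+1}-t_k$ and mesh $h:=\max_kh_k$, where $h\to0$ as $n\to\infty$. The dependence on $n$ is mostly left implicit, and $n$ is always so large that $h\le1$ and $\mu h\le1/2$. For $\xb=(x_0,\ldots,x_k)\in(\R^d)^{k+1}$, let $\widehat\xb\in\Om$ be the path that interpolates $0,x_1,\ldots,x_k$ linearly at the times $t_0,\ldots,t_k$ and is constant afterwards. The map $\xb\mapsto\widehat\xb$ is $1$-Lipschitz.

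Let $U_1,\ldots,U_n$ be independent random variables. Let $H^n_1,\ldots,H^n_n$ be measurable functions such that, for every $a\in A$, the $\R^d$-valued variable $H^a_k:=H^n_{k+1}(a,U_{k+1})$ satisfies
\begin{equation}\label{eq:H}
\E[H^a_k]=0,\qquad\operatorname{Var}(H^a_k)=ah_k,\qquad\E\bigl[|H^a_k|^{2+\delta}\bigr]\le C_0h_k^{1+\delta/2}.
\end{equation}
Here $\delta>0$ and $C_0$ are fixed. By H\"older's inequality we may assume that $\delta\le1$.

Let $\E_k$ be the conditional expectation given $\sigma(U_1,\ldots,U_k)$, and let $E_n$ be the set of $A$-valued processes $e=(a_k)_{0\le k<n}$ adapted to this filtration. (We index a control by the left endpoint of the step on which it acts.) Each $e\in E_n$ defines a martingale
\[
M^e_0:=0,\qquad M^e_{k+1}:=M^e_k+H^n_{k+1}(a_k,U_{k+1}).
\]
The BSDE driven by $M^e$ is the backward scheme \cite[(2.9)]{PT}, namely $\Yc^e_n=\xi(\widehat M^e)$ and
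\begin{equation}\label{eq:scheme}
\Yc^e_k=\E_k[\Yc^e_{k+1}]-h_kf(t_k,\widehat M^e,\Yc^e_k,\Zc^e_k,a_k),\qquad
\Zc^e_k=(h_ka_k)^{-1}\E_k[\Yc^e_{k+1}\Delta M^e_k].
\end{equation}
As $\mu h<1$, each $\Yc^e_k$ is the fixed point of a contraction, and it is bounded by backward induction. Set
\[
Y^n_0:=\sup_{e\in E_n}\Yc^e_0 .
\]
From now on, $C$ denotes constants that depend only on $T,d,A,\xi,f,\delta$ and $C_0$.

\begin{Theorem}\label{thm}
Let Assumption \ref{ass} hold.

\textup{(i)} We have $\liminf_{n\to\infty}Y^n_0\ge Y_0$.

\textup{(ii)} If $f$ does not depend on $z$, then
\begin{equation}\label{eq:rate}
Y^n_0\le Y_0+C\bigl(h^{\delta/(4+2\delta)}+\rho(h)\bigr),
\end{equation}
and consequently $\lim_{n\to\infty}Y^n_0=Y_0$.
\end{Theorem}

\begin{Remark}
This contains Theorem 2.8 of \cite{PT}. There, $f$ is convex in $a$ and no rate is given. Part (ii) is stated there for monotone schemes, a condition that holds automatically for small $h$ when $f$ does not depend on $z$ \cite[Remark 2.10]{PT}. For $\delta=1$, the exponent in the one-sided bound \eqref{eq:rate} is $1/6$, which is the exponent of \cite{Kry20} for Lipschitz functions of the terminal value.
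\end{Remark}

\section{Proof of the convergence result}\label{sec:proof}

\subsection{Technical lemmas}

We begin by measuring how far a process is from solving the scheme. Consider any filtration $(\Gc_k)_{0\le k\le n}$ with conditional expectations $\E_k$, an adapted $A$-valued process $(a_k)$, and a martingale $M$ with $M_0=0$ whose increment $\Delta M_k$ has conditional covariance $a_kh_k$. The \emph{residual} of an adapted square integrable real process $y$ is the process $r$ defined by
\begin{equation}\label{eq:res}
y_k=\E_k[y_{k+1}]-h_kf(t_k,\widehat M,y_k,z_k,a_k)+h_kr_k,\qquad z_k:=(h_ka_k)^{-1}\E_k[y_{k+1}\Delta M_k].
\end{equation}
For $M=M^e$, the residual of $\Yc^e$ is zero.

\begin{Lemma}\label{lem:res}
Let $y$ and $y'$ have residuals $r$ and $r'$ and deterministic initial values. Then
\begin{equation}\label{eq:two}
|y_0-y'_0|\le C\Bigl(\|y_n-y'_n\|_{L^2}+\sum_{k<n}h_k\|r_k-r'_k\|_{L^2}\Bigr).
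\end{equation}
If $f$ does not depend on $z$, then also
\begin{equation}\label{eq:one}
y_0-y'_0\le C\Bigl(\|(y_n-y'_n)^+\|_{L^2}+\sum_{k<n}h_k\|(r_k-r'_k)^+\|_{L^2}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
Put $D_k:=y_k-y'_k$, $m_k:=\E_k[D_{k+1}]$ and $\gamma_k:=z_k-z'_k$. Given $\Gc_k$, the variable $m_k+\gamma_k\cdot\Delta M_k$ is the orthogonal projection of $D_{k+1}$ on the affine functions of $\Delta M_k$. Hence $m_k^2+\eps_0h_k|\gamma_k|^2\le\E_k[D_{k+1}^2]$. By \eqref{eq:res} and the Cauchy--Schwarz inequality,
\begin{align*}
(1-\mu h_k)|D_k|&\le|m_k|+\mu h_k|\gamma_k|+h_k|r_k-r'_k|\\
&\le(1+\mu^2h_k/\eps_0)^{1/2}\,\E_k[D_{k+1}^2]^{1/2}+h_k|r_k-r'_k|.
\end{align*}
If $f$ does not depend on $z$, then \eqref{eq:res}, read on the event $\{D_k>0\}$, gives
\[
(1-\mu h_k)D_k^+\le\E_k[D_{k+1}^+]+h_k(r_k-r'_k)^+.
\]
In both cases, take $L^2$ norms and iterate, using $(1-\mu h_k)^{-1}\le e^{2\mu h_k}$.
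\end{proof}

The next two lemmas serve only for part (ii), so until the end of this subsection $f$ does not depend on $z$. Write $f_k(\xb,y,a):=f(t_k,\widehat\xb,y,a)$, and let $G^a_k:=a^{1/2}(B_{t_{k+1}}-B_{t_k})$ under $\P_0$. The \emph{Gaussian scheme} defines functions $v_k:(\R^d)^{k+1}\to\R$ by $v_n(\xb):=\xi(\widehat\xb)$ and
\begin{equation}\label{eq:v}
v_k(\xb)=\sup_{a\in A}\Bigl\{\E\bigl[v_{k+1}(\xb,x_k+G^a_k)\bigr]-h_kf_k\bigl(\xb,v_k(\xb),a\bigr)\Bigr\}.
\end{equation}
Suppose that $v_{k+1}$ is $L_{k+1}$-Lipschitz for $|\cdot|_\infty$. Then $v_k(\xb)$ is well defined as the fixed point of a contraction, and $v_k$ is Lipschitz with a constant $L_k$ such that $(1-\mu h_k)L_k\le L_{k+1}+\mu h_k$. Thus $1+L_k\le e^{2\mu h_k}(1+L_{k+1})$, and all the $v_k$ are $L$-Lipschitz for a constant $L$ independent of $n$.

The following lemma is the main step. It says that a small modification of $v$ is almost a supersolution of the scheme with steps $H^a_k$.

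\begin{Lemma}\label{lem:smooth}
Let $\eps:=h^{\delta/(4+2\delta)}$. There are Lipschitz functions $V_0,\ldots,V_n$ with $|V_k-v_k|\le L\eps$ such that, for all $k<n$, $\xb\in(\R^d)^{k+1}$ and $a\in A$,
\begin{equation}\label{eq:super}
V_k(\xb)\ge\E\bigl[V_{k+1}(\xb,x_k+H^a_k)\bigr]-h_kf_k\bigl(\xb,V_k(\xb),a\bigr)-C\eps h_k .
\end{equation}
\end{Lemma}

\begin{proof}
Fix a smooth probability density $\kappa$ supported in the unit ball of $\R^d$, and let $\kappa_\eps:=\eps^{-d}\kappa(\cdot/\eps)$. Split $\xb=(\xb^-,x_k)$ into its past and its present, and set
\[
w_k(\xb^-,x):=\min_{|\pb-\xb^-|_\infty\le\eps}v_k(\pb,x),\qquad
V_k(\xb):=\int w_k(\xb^-,x_k+u)\,\kappa_\eps(u)\,du,
\]
with $w_0:=v_0$. These functions are $L$-Lipschitz. Since $V_k(\xb)$ involves only values of $v_k$ within distance $\eps$ of $\xb$, we have $|V_k-v_k|\le L\eps$.

(i) We first prove \eqref{eq:super} with $G^a_k$ in place of $H^a_k$. Fix $|u|\le\eps$, let $\pb$ attain the minimum defining $w_k(\xb^-,x_k+u)$, and put $\xb':=(\pb,x_k+u)$. Then $|\xb'-\xb|_\infty\le\eps$, so
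\[
v_{k+1}(\xb',\cdot)\ge w_{k+1}(\xb,\cdot)\qquad\text{and}\qquad|v_k(\xb')-V_k(\xb)|\le2L\eps .
\]
Equation \eqref{eq:v} at the point $\xb'$ now gives
\[
w_k(\xb^-,x_k+u)=v_k(\xb')\ge\E\bigl[w_{k+1}(\xb,x_k+u+G^a_k)\bigr]-h_kf_k\bigl(\xb,V_k(\xb),a\bigr)-\mu(1+2L)\eps h_k .
\]
Integrating against $\kappa_\eps(u)\,du$ proves the claim.

(ii) It remains to exchange $G^a_k$ for $H^a_k$. The function $\varphi:=V_{k+1}(\xb,x_k+\cdot)$ is a mollification of an $L$-Lipschitz function on $\R^d$, so $|D^2\varphi|\le C/\eps$ and $|D^3\varphi|\le C/\eps^2$. Hence $\varphi(q)$ differs from its second-order Taylor polynomial at $0$ by at most
\[
C\min\bigl(|q|^2/\eps,\,|q|^3/\eps^2\bigr)\le C|q|^{2+\delta}\eps^{-1-\delta}.
\]
The vectors $G^a_k$ and $H^a_k$ have the same mean and covariance. By \eqref{eq:H} and the identity $h^{\delta/2}=\eps^{2+\delta}$,
\[
\bigl|\E[\varphi(G^a_k)]-\E[\varphi(H^a_k)]\bigr|\le Ch_k^{1+\delta/2}\eps^{-1-\delta}\le C\eps h_k .\qedhere
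\]
\end{proof}

\begin{Remark}
Without the minimum, shifting $x_k$ by $u$ in \eqref{eq:v} would produce the term $v_{k+1}(\xb^-,x_k+u,x_k+u+G^a_k)$, whose average over $u$ is not a convolution in the last variable. The minimum removes the first occurrence of $u$. The shifts do not accumulate over time, because each affects a different coordinate and the norm is $|\cdot|_\infty$.
\end{Remark}

Gaussian steps are increments of a process $X^\alpha$, so the Gaussian scheme can be compared directly with the continuous problem.

\begin{Lemma}\label{lem:gauss}
We have $v_0(0)\le Y_0+C(h^{1/4}+\rho(h))$.
\end{Lemma}

\begin{proof}
The expression in braces in \eqref{eq:v} is continuous in $(\xb,a)$. Let $\pi_k(\xb)$ be the first element of a fixed dense sequence in $A$ at which it exceeds $v_k(\xb)-hh_k$. This is a Borel function of $\xb$. On Wiener space, define
\[
M_0:=0,\qquad a_k:=\pi_k(M_0,\ldots,M_k),\qquad\Delta M_k:=a_k^{1/2}(B_{t_{k+1}}-B_{t_k}).
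\]
Let $\alpha\in\Ac$ equal $a_k$ on $[t_k,t_{k+1})$, and write $X:=X^\alpha$, so that $M_k=X_{t_k}$. In the Brownian filtration at the grid times, we apply \eqref{eq:one} to
\[
y_k:=v_k(M_0,\ldots,M_k)\qquad\text{and}\qquad y'_k:=Y^\alpha_{t_k}.
\]
By the choice of $\pi_k$, we have $r_k\le h$.

Let $\Gamma:=\max_k\sup_{t_k\le s\le t_{k+1}}|X_s-X_{t_k}|$. Doob's inequality gives $\E[\Gamma^4]\le C\sum_kh_k^2\le Ch$. Since $\|\widehat M-X\|_T\le2\Gamma$, it follows that $\|y_n-y'_n\|_{L^2}\le Ch^{1/4}$. Next, by \eqref{eq:BSDE},
\[
h_kr'_k=\E_k\int_{t_k}^{t_{k+1}}\bigl(f(t_k,\widehat M,Y^\alpha_{t_k},a_k)-f(s,X,Y^\alpha_s,a_k)\bigr)\,ds .
\]
By \eqref{eq:time}, the integrand is at most $\rho(h)+3\mu\Gamma+\mu|Y^\alpha_s-Y^\alpha_{t_k}|$ in absolute value. By \eqref{eq:BSDE} again, for $s\in[t_k,t_{k+1}]$,
\[
\|Y^\alpha_s-Y^\alpha_{t_k}\|_{L^2}\le Cb_k,\qquad\text{where }b_k^2:=\E\int_{t_k}^{t_{k+1}}\bigl(1+|Y^\alpha_t|^2+|Z^\alpha_t|^2\bigr)\,dt .
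\]
We have $\sum_kb_k^2\le C$ by \eqref{eq:apriori}, hence $\sum_kh_kb_k\le Ch^{1/2}$. Therefore $\sum_kh_k\|r'_k\|_{L^2}\le C(h^{1/4}+\rho(h))$. Since $Y^\alpha_0\le Y_0$, inequality \eqref{eq:one} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of part \textup{(i)}]
Fix $\bar\alpha\in\Ac$ and $\eta>0$, and put $c:=Y^{\bar\alpha}_0$. It is enough to show that $\liminf_nY^n_0\ge c-C\eta$.

\smallskip
\emph{Step 1: a forward equation with simple coefficients.} For $(a,b,p)\in A\times\R\times\R^d$, let
\[
F\bigl(t,\om,y,(a,b,p)\bigr):=f(t,\om,y,a^{-1/2}p,a)-b .
\]
This function is continuous, and $|F|\le C(1+|y|+|b|+|p|)$. To a progressive process $\theta=(\alpha,\beta,\zeta)\in L^2(dt\otimes\P_0)$ with values in $A\times\R\times\R^d$, we associate $X:=X^\alpha$ and
\[
y_t:=c+\int_0^t\beta_s\,ds+\int_0^t\zeta_s\cdot dB_s,\qquad
\Phi:=|y_T-\xi(X)|^2+\int_0^TF(t,X,y_t,\theta_t)^2\,dt .
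\]
Equation \eqref{eq:BSDE} says that $\Phi=0$ for the process
\[
\bar\theta:=\bigl(\bar\alpha,\ f(\cdot,X^{\bar\alpha},Y^{\bar\alpha},Z^{\bar\alpha},\bar\alpha),\ \bar\alpha^{1/2}Z^{\bar\alpha}\bigr).
\]
Moreover, $\E[\Phi]\to0$ as $\theta\to\bar\theta$ in $L^2$. Indeed, by Doob's inequality $X$ and $y$ converge in $L^2$ for the supremum norm. So $F(t,X,y_t,\theta_t)^2$ tends to $0$ in measure, and it is uniformly integrable by the growth bound on $F$.

We can therefore fix a process $\theta$ with $\E[\Phi]\le\eta^2$ of the form
\[
\theta_t(\om)=\sum_{j<m}\phi_j(\om)\mathbf 1_{[s_j,s_{j+1})}(t),\qquad0=s_0<\cdots<s_m=T,\quad t<T,
\]
where each $\phi_j$ is a bounded continuous function of $\om|_{[0,s_j]}$. Indeed, such processes are dense among square integrable progressive processes, and projecting the first component on the convex set $A$ does not increase the distance to $\bar\theta$. For this $\theta$ the stochastic integrals are finite sums, so $X$, $y$ and $\Phi$ are defined for every $\om\in\Om$.

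\smallskip
\emph{Step 2: the same equation along a random walk.} Define functions of $\om\in\Om$ by $X^n_0:=0$, $y^n_0:=c$ and
\begin{gather*}
\Delta X^n_k:=\alpha_{t_k}^{1/2}(\om_{t_{k+1}}-\om_{t_k}),\qquad
\Delta y^n_k:=\beta_{t_k}h_k+\zeta_{t_k}\cdot(\om_{t_{k+1}}-\om_{t_k}),\\
\Phi_n:=|y^n_n-\xi(\widehat X^n)|^2+\sum_{k<n}h_kF(t_k,\widehat X^n,y^n_k,\theta_{t_k})^2 .
\end{gather*}
We evaluate them along the walk $W^n$ defined, together with a control $e=(a_k)\in E_n$, by
\[
W^n_0:=0,\qquad a_k:=\alpha_{t_k}(\widehat W^n),\qquad\Delta W^n_k:=a_k^{-1/2}H^n_{k+1}(a_k,U_{k+1}).
\]
This recursion makes sense because $\theta_{t_k}(\widehat W^n)$ depends only on $W^n_0,\ldots,W^n_k$. At $\om=\widehat W^n$ we have $X^n=M^e$ and $\Delta y^n_k=\beta_{t_k}h_k+(a_k^{-1/2}\zeta_{t_k})\cdot\Delta M^e_k$. So, for the process $y^n(\widehat W^n)$, definition \eqref{eq:res} gives
\[
z_k=a_k^{-1/2}\zeta_{t_k},\qquad r_k=F(t_k,\widehat X^n,y^n_k,\theta_{t_k}).
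\]
Comparing it with $\Yc^e$ by \eqref{eq:two}, and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:low}
Y^n_0\ge\Yc^e_0\ge c-C\,\E\bigl[\Phi_n(\widehat W^n)\bigr]^{1/2},
\end{equation}
where $C$ does not depend on $\theta$.

\smallskip
\emph{Step 3: passage to the limit.} By \eqref{eq:H}, $W^n$ is a martingale, $\Delta W^n_k$ has conditional covariance $h_kI_d$, and $\|\Delta W^n_k\|_{L^{2+\delta}}^2\le Ch_k$. By Proposition \ref{prop:Donsker}, the law of $\widehat W^n$ converges to $\P_0$.

Let $\om^n\to\om$ in $\Om$. Then $\phi_j(\om^n)\to\phi_j(\om)$ for each $j$. The sums defining $X^n$ and $y^n$ telescope on each of the $m$ intervals $[s_j,s_{j+1})$, so the uniform continuity of $\om$ gives
\[
\max_k\bigl(|X^n_k(\om^n)-X_{t_k}(\om)|+|y^n_k(\om^n)-y_{t_k}(\om)|\bigr)\longrightarrow0 .
\]
In particular, $\widehat X^n(\om^n)\to X(\om)$ in $\Om$. The sum in $\Phi_n(\om^n)$ is the integral of a step function, which converges boundedly to $F(t,X,y_t,\theta_t)^2(\om)$ at every $t\notin\{s_0,\ldots,s_m\}$. Hence $\Phi_n(\om^n)\to\Phi(\om)$. By Skorokhod's representation theorem, $\Phi_n(\widehat W^n)$ converges in law to $\Phi$.

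Finally, since $\theta$ is bounded, the Burkholder and Minkowski inequalities give
\[
\Bigl\|\max_k|y^n_k(\widehat W^n)|\Bigr\|^2_{L^{2+\delta}}\le C_\theta\Bigl(1+\sum_k\|\Delta W^n_k\|^2_{L^{2+\delta}}\Bigr),
\]
which is bounded in $n$. As $\Phi_n\le C_\theta(1+\max_k|y^n_k|^2)$, the variables $\Phi_n(\widehat W^n)$ are uniformly integrable. Thus $\E[\Phi_n(\widehat W^n)]\to\E[\Phi]\le\eta^2$, and \eqref{eq:low} yields $\liminf_nY^n_0\ge c-C\eta$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Let $e\in E_n$, and take $\eps$ and $V$ from Lemma \ref{lem:smooth}. We compare
\[
y_k:=\Yc^e_k\qquad\text{and}\qquad y'_k:=V_k(M^e_0,\ldots,M^e_k).
\]
Here $r_k=0$ and $y_n-y'_n\le L\eps$. Since $U_{k+1}$ is independent of $U_1,\ldots,U_k$, inequality \eqref{eq:super} says that $r'_k\ge-C\eps$. By \eqref{eq:one} and Lemma \ref{lem:gauss},
\[
\Yc^e_0\le V_0(0)+C\eps\le v_0(0)+C\eps\le Y_0+C\bigl(\eps+h^{1/4}+\rho(h)\bigr).
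\]
As $h^{1/4}\le\eps$, taking the supremum over $e$ proves \eqref{eq:rate}. Together with part (i), this gives $Y^n_0\to Y_0$.
\end{proof}

\section*{Appendix}

These are the two classical results used above. The first is due to Pardoux and Peng \cite{PP}; for the estimate, see \cite[Section 2.1]{EPQ}.

\begin{proposition}\label{prop:PP}
In the completed filtration of a Brownian motion $B$, let $\chi$ be a square integrable variable measurable at time $T$. Let $\psi(t,y,z)$ be progressively measurable and $K$-Lipschitz in $(y,z)$, with $\psi(\cdot,0,0)\in L^2(dt\otimes\P_0)$. Then the equation
\[
Y_t=\chi-\int_t^T\psi(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s
\]
has a unique square integrable progressive solution. For a constant $C_{K,T}$ depending only on $K$ and $T$,
\[
\E\int_0^T\bigl(|Y_s|^2+|Z_s|^2\bigr)\,ds\le C_{K,T}\,\E\Bigl[\chi^2+\int_0^T\psi(s,0,0)^2\,ds\Bigr].
\]
\end{proposition}

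The second is Donsker's theorem for martingales, a special case of \cite[Theorem 7.1.4]{EK}. It is stated there for piecewise constant interpolation, which makes no difference because the limit is continuous.

\begin{proposition}\label{prop:Donsker}
For each $n$, let $(W^n_k)_{0\le k\le n}$ be an $\R^d$-valued martingale with $W^n_0=0$ such that $\Delta W^n_k$ has conditional covariance $h_kI_d$. If $h\to0$ and $\sum_k\E[|\Delta W^n_k|^{2+\delta}]\to0$ for some $\delta>0$, then the law of $\widehat W^n$ converges weakly on $\Om$ to $\P_0$.
\end{proposition}

\end{document}
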